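\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\La}{\mathcal{L}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\OZ}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TT}{\{\{T_1\}\}\cdots\{\{T_r\}\}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\limone}{\varprojlim\nolimits^1}
\DeclareMathOperator{\dlog}{dlog}
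\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}

\title{The kernel of the reciprocity map for higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the part of the Milnor $K$-groups of a $d$-dimensional local field of mixed characteristic, $d\geq 2$, that is invisible to norm residue symbols. Contrary to an assertion in the literature, the kernel of Kato's reciprocity map is never divisible. We identify its quotient by the maximal divisible subgroup with a $\varprojlim^1$ of Galois cohomology groups, and compute it, up to groups of finite exponent, by an explicit formula with values in limits of exact differential forms modulo exact forms. We also determine the maximal divisible subgroup of $K_q$: it contains a continuum of copies of $\Qp/\Zp$ if $3\leq q\leq d+1$, and is torsion-free otherwise. Thus the theorem of Moore and Merkurjev on the kernel of the Hilbert symbol fails for all these fields.
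\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

For a finite extension $E$ of $\Qp$, norm residue symbols detect Milnor $K$-theory up to a $\Q$-vector space. The reciprocity map is injective on $E^\times$. The kernel of the Hilbert symbol on $K_2(E)$ is uniquely divisible, by Moore and Merkurjev \cite{Merkurjev}, and so is $K_q(E)$ for $q\geq 3$, by Sivitskii (cf. \cite{FV} Chapter IX).

For a $d$-dimensional local field $\La$, Parshin and Kato \cite{Kato} constructed the reciprocity map
\[
\Upsilon_\La:K_d(\La)\to \Gal(\La^{\mathrm{ab}}/\La).
\]
The Hilbert and Kummer pairings attached to it have been computed by Vostokov (cf. \cite{Inv} Section 8), Kato \cite{KatoFM}, Kurihara \cite{Kurihara}, Fukaya \cite{Fukaya} and, following Kolyvagin \cite{koly}, by Fl\'orez \cite{Florez}. These pairings take values in finite groups, so they vanish on
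\[
\Lambda_q(\La)=\bigcap_{m\geq 1}mK_q(\La)
\]
for $q=d$. In fact $\ker\Upsilon_\La=\Lambda_d(\La)$ (cf. \cite{Inv} Section 10 and \cite{Galet}), and higher class field theory is usually formulated with the topological groups $K_q^{\mathrm{top}}(\La)=K_q(\La)/\Lambda_q(\La)$. The question is how much is lost in this quotient.

The accepted answer has been that only a divisible group is lost. Izhboldin asked whether $\Lambda_q$ is divisible for every field, and gave counterexamples among function fields of infinite-dimensional varieties. He recorded a positive answer for higher local fields (\cite{Inv} Section 2, Question 2 and Remark 3), referring to the work of Fesenko (\cite{Inv} \S\S 6.3--6.8, cf. \cite{Fesenko}). In characteristic $p$ the assertion is correct; for the kernel of $\Upsilon_\La$ in dimension two see also Krishna and Majumder \cite{KM} \S 4.1. Recently Gupta, Krishna and Rathore (\cite{GKR} Theorem 1.1) proved that the torsion of the Quillen $K$-groups of $\La$ in degrees $\geq d+1$ is finite in characteristic $p$, and finite away from $p$ in general.

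In this article we treat the $p$-part in mixed characteristic, where the picture is quite different. The group $\Lambda_q(\La)$ is \emph{not} divisible for $2\leq q\leq d$, so the assertion recalled above is incorrect for these fields. Its maximal divisible subgroup has uncountable torsion for $3\leq q\leq d+1$. Both phenomena are detected by an explicit formula which has the shape of the classical reciprocity laws, but takes values in a non-separated group.

The formula rests on earlier constructions. The symbol $\sigma$ of Section \ref{log} is the syntomic symbol of Kato \cite{KatoFM}, and the continuation of the dilogarithm in Lemma \ref{coleman} is due to Coleman \cite{Coleman}. Section \ref{exp} refines Kurihara's exponential homomorphism \cite{Kurihara}. Kurihara's map takes values in $\varprojlim K_q(\La)/p^n$, where $\Lambda_q(\La)$ dies; we need a map which is defined modulo the divisible subgroup only. A comparison of the same nature for $p$-adically completed $K$-theory spectra is the Beilinson fiber square \cite{AMMN}, which we do not use. Infinite torsion caused by the failure of a regulator to be surjective appears, for Chow groups, in the work of Asakura and Saito \cite{AS}. Our use of the Cartier operator is modelled on Christol's theorem on algebraic power series \cite{Christol}.

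\subsection{Description of the results}

Let $\La$ be a $d$-dimensional local field of characteristic $0$ whose first residue field has characteristic $p$. We put no restriction on $p$, on the ramification, or on the roots of unity in $\La$. Let $D_q(\La)\subset\Lambda_q(\La)$ be the maximal divisible subgroup of $K_q(\La)$, and let $\cc=2^{\aleph_0}$. Our main result is the following.

\begin{theorem*}[Thms \ref{thm-quotient} and \ref{thm-divisible}]
Let $d\geq 2$ and $q\geq 2$.
\begin{enumerate}
\item There is an isomorphism
\[
\Lambda_q(\La)/D_q(\La)\cong\limone_n\, H^{q-1}\big(\La,\Z/p^n(q)\big).
\]
\item This group is zero if $q>d$. If $q\leq d$, it is the direct sum of a $p$-group of finite exponent and the $p$-adic completion of a free $\Zp$-module of rank $\cc$.
\item We have $D_q(\La)\cong\Q^{(\cc)}\oplus(\Qp/\Zp)^{(\cc)}$ if $3\leq q\leq d+1$, and $D_q(\La)\cong\Q^{(\cc)}$ otherwise.
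\end{enumerate}
\end{theorem*}

In particular, $\ker\Upsilon_\La$ is not divisible, and the kernel of every Hilbert symbol on $K_{d+1}(\La)$ has uncountable torsion. Among all higher local fields, $\ker\Upsilon_\La$ is divisible only in characteristic $p$ and for the fields $E((t_1))\cdots((t_{d-1}))$ with $E/\Qp$ finite (cf. Corollary \ref{classification}).

The proof goes through the following formula. Here $\Omega^j_\La$ is the lattice of continuous logarithmic $j$-forms (cf. \S\ref{forms}).

\begin{theorem*}[Thms \ref{thm-formula} and \ref{thm-quotient}]
There exist an integer $N\geq0$ and a homomorphism $\Log:K_q(\La)\to\Omega_\La^{q-1}/\dd\Omega_\La^{q-2}$ such that
\[
\Log\{u,a_2,\dots,a_q\}=p^N\log u\ \frac{\dd a_2}{a_2}\wedge\cdots\wedge\frac{\dd a_q}{a_q}
\]
for every principal unit $u$ and all $a_i\in\La^\times$. It induces a map
\[
\Lambda_q(\La)/D_q(\La)\longrightarrow\overline{\dd\Omega_\La^{q-2}}\,\big/\,\dd\Omega_\La^{q-2}
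\]
whose kernel and cokernel have finite exponent. The bar denotes $p$-adic closure.
\end{theorem*}

For example, let $\La=\Qp\{\{T\}\}$. The form $\sum_n p^nT^{-p^n}\dd T/T$ is a limit of exact forms, but its primitive $-\sum_nT^{-p^n}$ is not in $\La$. Accordingly, for $N$ large the symbol
\begin{equation}\label{example}
\Big\{\exp\Big(\sum_{n\geq0}p^{N+n}\,T^{-p^n}\Big),\ T\Big\}
\end{equation}
is killed by $\Upsilon_\La$, and none of its nonzero multiples lies in $D_2(\La)$.

We do not compute the summand of finite exponent in (2) beyond the isomorphism in (1). It can be nonzero: for $p$ odd, the element
\[
\big\{\zeta_p,\ 1+(\zeta_p-1)^p\,T^{-1}\big\}\in K_2\big(\Qp(\zeta_p)\{\{T\}\}\big)
\]
has order $p$ and lies in $\Lambda_2$ but not in $D_2$ (cf. Proposition \ref{wild}). The proof of this fact does not use $\Log$, so it gives a second, independent, disproof of divisibility.

Section \ref{prelim} collects the results that we quote and two identities for the dilogarithm. The logarithm and the exponential are constructed in Sections \ref{log} and \ref{exp}, and the theorems are deduced in Section \ref{deduction}. The auxiliary lemmas are proved in the Appendix.

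\subsection{Notation}\label{notation}

For an abelian group $A$ we write $A[m]$ for the $m$-torsion, $\Lambda(A)=\bigcap_m mA$, and $D(A)$ for the maximal divisible subgroup. Milnor $K$-groups are written additively. For a complete discrete valuation field $\La$, let $\OZ_\La$, $\mu_\La$ and $k_\La$ be its ring of integers, maximal ideal and residue field. Let $U_q(\La)\subset K_q(\La)$ be generated by the symbols with first entry in $1+\mu_\La$, and put
\[
\Ub_q(\La)=U_q(\La)/D(U_q(\La)).
\]

We say that $\La$ has \emph{mixed characteristic} if $\mathrm{char}\,\La=0$ and $\mathrm{char}\,k_\La=p$. For a $d$-dimensional local field we put $r=d-1$. The fields $E\TT$, with $E/\Qp$ finite, are called \emph{standard}. Recall that $E\{\{T\}\}$ consists of the series $\sum_{i\in\Z}a_iT^i$ with $a_i$ bounded and $a_i\to0$ as $i\to-\infty$. By the classification theorem (\cite{Inv} \S1.1), a $d$-dimensional local field of mixed characteristic lies in a tower of finite extensions
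\begin{equation}\label{tower}
\La_0=\Qp\TT\ \subset\ \La\ \subset\ \Ma=E\TT.
\end{equation}

\section{Milnor $K$-groups and differential forms}\label{prelim}

In this section we state the known results on which the paper depends and set up the groups in which the logarithm takes its values.

\subsection{Milnor $K$-groups and Galois cohomology}

Because of the norm map, the kernel of $K_q(\Fa)\to K_q(\Fa')$ is killed by $[\Fa':\Fa]$ for a finite extension of fields. We will also use the following.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item \textup{(Bass, Tate; cf. \cite{FV} Chapter IX.)} For a complete discrete valuation field $\La$ there is an exact sequence
\[
0\to U_q(\La)\to K_q(\La)\to K_q(k_\La)\oplus K_{q-1}(k_\La)\to0,
\]
and $U_q(\La)$ is $l$-divisible for every prime $l\neq\mathrm{char}\,k_\La$.
\item \textup{(Izhboldin \cite{Izh}.)} The Milnor $K$-groups of a field of characteristic $p$ have no $p$-torsion.
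\item \textup{(Merkurjev--Suslin, Rost--Voevodsky; cf. \cite{Voe}.)} If $m$ is invertible in a field $\Fa$, then $K_q(\Fa)/m\cong H^q(\Fa,\Z/m(q))$, and there is an exact sequence
\[
0\to H^{q-1}_{\mathrm{mot}}(\Fa,\Z(q))/m\to H^{q-1}(\Fa,\Z/m(q))\to K_q(\Fa)[m]\to0,
\]
natural in $\Fa$ and $m$. For $q=2$ and $\zeta_m\in\Fa$, the last map sends $(a)\otimes\zeta_m$ to $\pm\{\zeta_m,a\}$.
\item \textup{(Kato \cite{Kato}; cf. \cite{Inv} Section 5.)} A $d$-dimensional local field $\La$ of mixed characteristic has $p$-cohomological dimension $d+1$, and there is an isomorphism $H^{d+1}(\La,\Z/p^n(d))\cong\Z/p^n$ compatible with corestriction.
\item \textup{(Moore, Merkurjev \cite{Merkurjev}.)} If $E/\Qp$ is finite, the torsion subgroup of $K_2(E)$ is finite.
\item \textup{(Hyodo \cite{Hyodo} Theorem (0-2); cf. \cite{Ohkubo} \S1.5.)} Let $\Fa$ be a complete discrete valuation field of mixed characteristic with separably closed residue field $k$. Let $\Fa_{\mathrm{can}}$ be the algebraic closure of $W(\bigcap_n k^{p^n})[1/p]$ in $\Fa$. Then inflation $H^1(\Fa_{\mathrm{can}},\Zp(2))\to H^1(\Fa,\Zp(2))$ is bijective.
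\end{enumerate}
\end{thm}

The next two lemmas are consequences of these results. Their proofs are in \S\ref{appA}.

\begin{lemma}\label{charp}
If $k$ is a finite field or a higher local field of characteristic $p$, then $\Lambda(K_q(k))$ is divisible.
\end{lemma}

\begin{lemma}\label{hyodo}
If $\Ma=E\TT$, then $H^1(\Ma,\Zp(2))=H^1(E,\Zp(2))$, and $D_2(\Ma)$ has no $p$-torsion.
\end{lemma}

\subsection{Derived complete groups}\label{derived}

An abelian group $A$ is \emph{derived complete} if $\Hom(\Z[1/p],A)=\Ext(\Z[1/p],A)=0$. We recall the standard properties (cf. \cite{BK} Chapter VI). Such groups are $\Zp$-modules with no nonzero $p$-divisible subgroup. They include the $p$-adically complete groups and are stable under kernels and cokernels. The torsion-free ones are the completions of free $\Zp$-modules. Finally,
\begin{equation}\label{ulm}
\Lambda(A)=\ker\big(A\to\varprojlim A/p^n\big)\cong\limone_n A[p^n].
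\end{equation}

Moreover, $\Ext(B,A)=0$ whenever $B$ has no $p$-torsion. Indeed, this group is a quotient of $\Ext(B[1/p],A)$, and $B[1/p]$ has a two-term resolution by free $\Z[1/p]$-modules.

\subsection{The module of differentials}\label{forms}

Let $\La$ be a complete discrete valuation field of mixed characteristic with $[k_\La:k_\La^p]=p^r$. The $p$-adic completion $\hat\Omega_\La$ of $\Omega_{\OZ_\La/\Z}$ is a finitely generated $\OZ_\La$-module of rank $r$ (cf. \cite{Inv} \S12.0). Let $\Omega^1_\La$ be the $\OZ_\La$-submodule of $\hat\Omega_\La[1/p]$ generated by the forms $\dlog a=\dd a/a$, $a\in\La^\times$. It is free of rank $r$. Put $\Omega^j_\La=\bigwedge^j\Omega^1_\La$. These modules form a complex under $\dd$. For $q\geq2$ define
\[
A_q(\La)=\Omega_\La^{q-1}/\dd\Omega_\La^{q-2},\qquad
B_q(\La)=\Lambda(A_q(\La))=\overline{\dd\Omega_\La^{q-2}}\,\big/\,\dd\Omega_\La^{q-2}.
\]
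The group $A_q(\La)$ is derived complete, and it is zero for $q>r+1$.

If $\Ma/\La$ is finite, then $\Omega^j_\Ma[1/p]=\Ma\otimes_{\OZ_\La}\Omega^j_\La$, and the trace commutes with $\dd$. Some power of $p$ times the trace maps $\Omega^j_\Ma$ into $\Omega^j_\La$ for all $j$. Hence
\begin{equation}\label{trace}
\text{there is a map $A_q(\Ma)\to A_q(\La)$ which is a power of $p$ on $A_q(\La)$.}
\end{equation}
Here and below, the prime-to-$p$ part of $[\Ma:\La]$ is divided out.

\begin{lemma}\label{Bq}
Let $2\leq q\leq r+1$.
\begin{enumerate}
\item For a standard field $\Ma=E\TT$, the group $B_q(\Ma)$ is torsion-free.
\item Let $S$ be the quotient of $\Zp^{\mathbb N}$ by the sequences tending to zero. The map
\[
(\gamma_n)\mapsto\sum_{n\geq0}\gamma_n\,p^n\,T_1^{-p^n}\dlog T_1\wedge\cdots\wedge\dlog T_{q-1}
\]
embeds $S$ as a direct summand of $B_q(\Qp\TT)$.
\end{enumerate}
\end{lemma}
\begin{proof}
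See \S\ref{appB}.
\end{proof}

\subsection{The dilogarithm}

Put $\li(x)=\sum_{n\geq1}(-1)^{n-1}x^n/n^2$, so that $\dd\li(x)=\log(1+x)\dlog x$ for $0\neq x\in\mu_\La$. The first lemma is the five-term relation, and the second is Coleman's continuation \cite{Coleman}. Both are proved in \S\ref{appC}.

\begin{lemma}\label{five}
Let $b,b'\in\La\setminus\{0,1\}$. Suppose that $u=b'/b=1+x$ and $w=(1-b')/(1-b)=1+y$, with $x,y\in\mu_\La$. Then
\[
\log u\,\dlog(1-b)-\log w\,\dlog b+\log u\,\dlog w=\dd G,
\]
where $G=\li(x)-\li(y)-\li\big(\frac{x-y}{1+y}\big)+\frac12(\log w)^2$. If $x,y\in p^m\OZ_\La$ with $m\geq2$, then $G\in p^{2m-2}\OZ_\La$.
\end{lemma}

\begin{lemma}\label{coleman}
Let $Q>1$ be a power of $p$, and let $\mathcal R\subset\Zp[[z]]$ be the $p$-adic completion of $\Z[z,1/(1-z)]$. Put
\[
\lambda(z)=\log\frac{(1-z)^Q}{1-z^Q},\qquad\Phi(z)=\sum_{Q\nmid n}\frac{z^n}{n^2}.
\]
Then $\lambda$ and $(Q/p)^2\Phi$ belong to $\mathcal R$. If $a$ and $1-a$ are units of $\OZ_\La$, then $\lambda(a)\dlog a=-Q\,\dd\Phi(a)$.
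\end{lemma}

\section{The logarithm map}\label{log}

In this section we construct $\Log$ for fields with a Frobenius lift. Two points matter later. The Steinberg relation holds modulo exact forms, and not only modulo their closure. The denominators depend only on the field of constants.

\subsection{Frobenius fields}\label{frob}

Fix a finite extension $E/\Qp$, with uniformizer $\pi$ and residue field of cardinality $Q$.

\begin{defin}
A \emph{Frobenius field} over $E$ is a complete discrete valuation field $\Ma\supset E$ with uniformizer $\pi$, together with units $t_1,\dots,t_s$ lifting a finite $p$-basis of $k_\Ma$.
\end{defin}

A standard field is an example, with $t_i=T_i$. The forms $\dlog t_i$ are a basis of $\Omega^1_\Ma$, and $\dd\pi=0$ there. Since $\OZ_E[t_1,\dots,t_s]\to\OZ_\Ma$ is $\pi$-adically formally \'etale, there is a unique $\OZ_E$-algebra endomorphism $\varphi$ of $\OZ_\Ma$ which lifts $x\mapsto x^Q$ and sends $t_i$ to $t_i^Q$. Every $f\in\OZ_\Ma$ is uniquely a sum $\sum_\alpha\varphi(f_\alpha)t^\alpha$ over $0\leq\alpha_i<Q$. On $\Omega^j_\Ma$ define
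\[
F(f\dlog t_I)=\varphi(f)\dlog t_I,\qquad\psi(f\dlog t_I)=f_0\dlog t_I,
\]
where $\dlog t_I=\bigwedge_{i\in I}\dlog t_i$. Then $F$ is multiplicative, $\varphi^*=Q^jF$ on $j$-forms, and
\begin{equation}\label{ops}
\psi F=1,\qquad\dd F=QF\dd,\qquad\psi\dd=Q\,\dd\psi.
\end{equation}
It follows that the operator $\Theta=-\sum_{n\geq1}Q^n\psi^n$ preserves $\Omega^j_\Ma$ and $\dd\Omega^{j-1}_\Ma$, and that
\begin{equation}\label{theta}
\Theta\circ(1-F/Q)=1.
\end{equation}

\subsection{The symbol $\sigma$}

For $a\in\Ma^\times$, the element $a^Q/\varphi(a)$ lies in $\pi^\Z(1+\mu_\Ma)$. With the convention $\log\pi=0$, put $\ell(a)=Q^{-1}\log(a^Q/\varphi(a))$. This is a homomorphism, and
\[
\dd\ell(a)=(1-F)\dlog a,\qquad\ell(u)=(1-F/Q)\log u\quad(u\in1+\mu_\Ma).
\]
Write $\dlog(a_1,\dots,a_q)=\dlog a_1\wedge\cdots\wedge\dlog a_q$. Following \cite{KatoFM}, define the multilinear map
\[
\sigma(a_1,\dots,a_q)=\sum_{i=1}^q(-1)^{i-1}\ell(a_i)\,F\dlog(a_1,\dots,a_{i-1})\wedge\dlog(a_{i+1},\dots,a_q).
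\]
For a tuple split as $(\mathbf a,\mathbf b)$, with $\mathbf a$ of length $j$, we have
\begin{equation}\label{product}
\sigma(\mathbf a,\mathbf b)=\sigma(\mathbf a)\wedge\dlog\mathbf b+(-1)^jF\dlog\mathbf a\wedge\sigma(\mathbf b).
\end{equation}
By induction, $\dd\sigma(\mathbf a)=(1-F)\dlog\mathbf a$.

\begin{prop}\label{prop-log}
There is an integer $c\geq0$, depending only on $E$, with the following property. For every Frobenius field $\Ma$ over $E$ and every $q\geq2$, there is a homomorphism $\Log:K_q(\Ma)\to A_q(\Ma)$ such that
\[
\Log\{u,a_2,\dots,a_q\}=p^c\log u\ \dlog(a_2,\dots,a_q)\qquad(u\in1+\mu_\Ma).
\]
\end{prop}

\begin{proof}
The functions $\log(1+x)$ and $\li(x)$ on $\mu_\Ma$, and hence $\ell$, are bounded in terms of $E$ alone. So are $G$, $\lambda$ and $\Phi$, by Lemmas \ref{five} and \ref{coleman}. Write $\alpha\approx\beta$ if $\alpha-\beta\in p^{-c}\dd\Omega^*_\Ma$. We will enlarge $c$ finitely many times, in terms of these bounds only.

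Let $u\in1+\mu_\Ma$, $\mathbf b=(a_2,\dots,a_q)$ and $\omega=\dlog\mathbf b$. By \eqref{ops},
\[
F\dlog u\wedge\sigma(\mathbf b)=Q^{-1}\dd\big(F(\log u)\,\sigma(\mathbf b)\big)-Q^{-1}F(\log u)\,(1-F)\omega.
\]
Substituting this in \eqref{product} gives
\begin{equation}\label{principal}
\sigma(u,\mathbf b)\approx(1-F/Q)(\log u\cdot\omega).
\end{equation}

We now show that $\sigma(a,1-a)\approx0$ for all $a\neq0,1$. Note first that
\[
\sigma(a,b)+\sigma(b,a)=\dd\big(\ell(a)\ell(b)\big)\approx0,\qquad\sigma(a,-a)=\dd\big(\ell(a)^2/2\big)\approx0.
\]
If $a\in\mu_\Ma$, then \eqref{principal} gives
\[
\sigma(1-a,a)\approx(1-F/Q)\,\dd\li(-a)=\dd\big((1-F/Q^2)\li(-a)\big)\approx0.
\]
This settles the cases $a\in\mu_\Ma$ and $1-a\in\mu_\Ma$. If $a^{-1}\in\mu_\Ma$, use $\sigma(a,1-a)=\sigma(a,-a)-\sigma(a^{-1},1-a^{-1})$.

There remains the case where $a$ and $1-a$ are units. Take $b=a^Q$ and $b'=\varphi(a)$ in Lemma \ref{five}, and write $\lambda=\lambda(a)$. Then
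\begin{align*}
Q\ell(a)&=-\log u,& Q\dlog(1-a)&=\dlog(1-b)+\dd\lambda,\\
Q\ell(1-a)&=\lambda-\log w,& QF\dlog a&=\dlog b+\dlog u.
\end{align*}
By Lemmas \ref{five} and \ref{coleman},
\begin{align*}
Q^2\sigma(a,1-a)&=-\log u\,\big(\dlog(1-b)+\dd\lambda\big)-(\lambda-\log w)(\dlog b+\dlog u)\\
&=\dd\big(-G+\log u\log w-\lambda\log u+Q^2\Phi(a)\big).
\end{align*}
Hence $\sigma(a,1-a)\approx0$.

Since $\dlog(a,1-a)=0$, formula \eqref{product} gives
\[
\sigma(\mathbf a,a,1-a,\mathbf b)=\pm F\dlog\mathbf a\wedge\sigma(a,1-a)\wedge\dlog\mathbf b\approx0,
\]
because the outer factors are closed and integral. Take $c$ so large that $p^c\ell$ is integral as well. Then $p^c\sigma$ induces a homomorphism $K_q(\Ma)\to A_q(\Ma)$. Put $\Log=p^c\,\Theta\sigma$. The formula follows from \eqref{theta} and \eqref{principal}.
\end{proof}

\section{The exponential map}\label{exp}

In this section $\La$ is any field as in \S\ref{forms}, and $\OZ=\OZ_\La$. We show that the relations among differential forms hold among symbols modulo a divisible group. The idea is that a Steinberg relation expresses each of these relations as $p$ times another one.

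\subsection{The module of relations}

Let $P=\OZ\otimes_\Z\La^\times$, and consider the surjection
\[
\delta:P\to\Omega^1_\La,\qquad f\otimes a\mapsto f\dlog a.
\]
Put $R=\delta^{-1}(\dd\OZ)$. Let $R_0\subset\ker\delta$ be the $\OZ$-submodule generated by $1\otimes(-1)$ and the elements
\[
\rho(b)=b\otimes b+(1-b)\otimes(1-b)\qquad(b\in\OZ\setminus\{0,1\}).
\]

\begin{lemma}\label{relations}
There is an integer $h\geq1$ such that $p^h\ker\delta\subset R_0+p^{h+1}\ker\delta$.
\end{lemma}

\begin{proof}
Let $W=P/R_0$. Define $\partial:\OZ\to W$ by $\partial a=a\otimes a$ and $\partial0=0$. It satisfies the Leibniz rule, and $\partial(-a)=-\partial a$. It is also additive. Indeed, let $a$, $a'$ and $e=a+a'$ be nonzero. If $a/e\in\OZ$, then
\[
e\,\rho(a/e)=a\otimes a+a'\otimes a'-e\otimes e.
\]
Otherwise $e/a\in\OZ$, and we apply the same identity to $a=e+(-a')$.

Thus $\partial$ induces $\theta:\Omega_{\OZ/\Z}\to W$, and $\delta\theta$ is the canonical map to $\Omega^1_\La$. Let $\pi$ be a uniformizer. Since $1\otimes u=u^{-1}\partial u$ for units $u$, and $\pi\otimes\pi=\partial\pi$, the image of $\theta$ contains $\pi W$.

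Choose $h$ such that $p^{h-1}$ kills the torsion of $\hat\Omega_\La$. Let $w\in W$ with $\delta w=0$, and write $\pi w=\theta(\xi)$. The image of $\xi$ in $\hat\Omega_\La$ is torsion, so $p^{h-1}\xi\in p^n\Omega_{\OZ/\Z}$ for every $n$. Therefore $p^hw=p^{h+1}w'$ for some $w'\in W$. Since $\Omega^1_\La$ is torsion-free, $\delta w'=0$.
\end{proof}

For $m\geq3$ define $e_m:P\to U_2(\La)$ by $e_m(f\otimes a)=\{\exp(p^mf),a\}$.

\begin{prop}\label{prop-div}
The group $e_n(R)$ is divisible for $n\geq2h+3$.
\end{prop}

\begin{proof}
Put $m=h+3$. Let $R_1$ be the subgroup of $R$ generated by the elements $a\otimes(-p^ma)$, $0\neq a\in\OZ$. Such an element maps to $\dd a$, so $R=\ker\delta+R_1$. We claim that
\begin{equation}\label{claim}
e_m(R_0+R_1)\subset e_m(p^{m-2}R).
\end{equation}
The elements $f\otimes(-1)$ map to zero, because $\exp(p^mf)$ is a square. For each remaining generator $g$ of $R_0+R_1$ we will find $s\in P$ with
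\begin{equation}\label{three}
e_m(s)=0,\qquad s-g\in p^{m-2}P,\qquad\delta(s-g)\in p^{m-2}\dd\OZ.
\end{equation}
As $\Omega^1_\La$ is torsion-free, the last two conditions give $s-g\in p^{m-2}R$, and \eqref{claim} follows.

Let $g=a\otimes(-p^ma)$. Put $x=p^ma$ and $s=p^{-m}\log(1+x)\otimes(-x)$. Then $e_m(s)=\{1+x,-x\}=0$ and $\delta(s-g)=p^{-m}\dd(\li(x)-x)$. Both $\log(1+x)-x$ and $\li(x)-x$ lie in $p^{2m-2}\OZ$, which gives \eqref{three}.

Let $g=f\rho(b)$. Put $x=p^mf(1-b)$, $y=-p^mfb$, $u=1+x$ and $w=1+y$. Then $b'=bu$ satisfies $1-b'=(1-b)w$. The Steinberg relations for $b$ and $b'$ give
\[
\{u,1-b\}-\{w,b\}+\{u,w\}=0.
\]
This says that $e_m(s)=0$ for
\[
s=p^{-m}\log u\otimes(1-b)-p^{-m}\log w\otimes b+p^{-m}\log u\otimes w.
\]
Now $g=p^{-m}x\otimes(1-b)-p^{-m}y\otimes b$. The elements $\log u-x$ and $\log w-y$ lie in $p^{2m-2}\OZ$, and $w$ is a $p^{m-2}$th power. Hence $s-g\in p^{m-2}P$. Finally $\delta(s-g)=p^{-m}\dd G\in p^{m-2}\dd\OZ$ by Lemma \ref{five}. This proves \eqref{claim}.

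By Lemma \ref{relations}, $p^hR\subset R_0+R_1+p^{h+1}R$. Together with \eqref{claim} this gives $e_m(p^hR)\subset p\,e_m(p^hR)$. So $e_{m+h}(R)=e_m(p^hR)$ is $p$-divisible. It is divisible by the other primes because $R$ is a $\Zp$-module. For larger $n$ the group $e_n(R)$ is the same.
\end{proof}

\subsection{The exponential in higher degree}

\begin{prop}\label{prop-exp}
For $n\geq2h+3$ and $q\geq2$ there is a homomorphism $\Exp:A_q(\La)\to\Ub_q(\La)$ such that
\begin{equation}\label{expformula}
\Exp\big(f\dlog(a_2,\dots,a_q)\big)=\{\exp(p^nf),a_2,\dots,a_q\}\qquad(f\in\OZ,\ a_i\in\La^\times).
\end{equation}
\end{prop}

\begin{proof}
The subgroup $\Delta=e_n(R)\cdot K_{q-2}(\La)$ of $U_q(\La)$ is divisible by Proposition \ref{prop-div}. By Nakayama's lemma, $\Omega^1_\La$ has a basis $\dlog t_1,\dots,\dlog t_r$ with $t_i\in\La^\times$. Define $\Exp:\Omega^{q-1}_\La\to U_q(\La)/\Delta$ by imposing \eqref{expformula} on the resulting basis of $\Omega^{q-1}_\La$.

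If $\dlog a=\sum_ig_i\dlog t_i$, then $f\otimes a-\sum_ifg_i\otimes t_i\in R$, so
\[
\{\exp(p^nf),a\}\equiv\sum_i\{\exp(p^nfg_i),t_i\}\pmod{e_n(R)}.
\]
By skew-symmetry we may apply this to each of $a_2,\dots,a_q$ in turn. A symbol with a repeated $t_i$ vanishes, since $\{t_i,t_i\}=\{-1,t_i\}$ and its first entry is a square. This proves \eqref{expformula} in general.

It remains to see that exact forms map to zero. They are sums of forms $\dd g\wedge\dlog t_J$. Choose $x\in R$ with $\delta x=\dd g$. By \eqref{expformula}, the image of this form is represented by $e_n(x)\cdot\{t_J\}\in\Delta$.
\end{proof}

\section{Deduction of the theorems}\label{deduction}

We first put the two maps together. We then read off $\Lambda_q/D_q$ from the groups $B_q$. For the torsion of $D_q$ we apply the logarithm to auxiliary fields with finitely generated residue field. Until \S\ref{kernel}, $\La$ is a $d$-dimensional local field of mixed characteristic, $d\geq1$, we fix a tower \eqref{tower}, and $q\geq2$.

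\subsection{Main formulae}

\begin{thm}\label{thm-formula}
For every sufficiently large $N$ there are homomorphisms
\[
\Log:K_q(\La)\to A_q(\La),\qquad\Exp:A_q(\La)\to\Ub_q(\La)
\]
such that, for $u\in1+\mu_\La$, $f\in\OZ_\La$ and $a_i\in\La^\times$,
\begin{align*}
\Log\{u,a_2,\dots,a_q\}&=p^N\log u\ \dlog(a_2,\dots,a_q),\\
\Exp\big(f\dlog(a_2,\dots,a_q)\big)&=\{\exp(p^Nf),a_2,\dots,a_q\}.
\end{align*}
The map $\Log$ kills $D_q(\La)$. Both composites of the resulting maps between $\Ub_q(\La)$ and $A_q(\La)$ are multiplication by $p^{2N}$.
\end{thm}

\begin{proof}
For $\Log$, compose $K_q(\La)\to K_q(\Ma)$ with the map of Proposition \ref{prop-log} and the map \eqref{trace}, and multiply by a power of $p$. It kills $D_q(\La)$ because $A_q(\La)$ is derived complete. For $\Exp$, use Proposition \ref{prop-exp}. For $N$ large we have $\exp(p^{2N}\log u)=u^{p^{2N}}$ for all $u\in1+\mu_\La$, so the composites are $p^{2N}$ on generators.
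\end{proof}

\begin{coro}\label{split}
The group $\Ub_q(\La)$ is derived complete, and
\[
K_q(\La)\cong D(U_q(\La))\oplus\Ub_q(\La)\oplus K_q(k_\La)\oplus K_{q-1}(k_\La).
\]
If $q>d$, then $p^{2N}U_q(\La)\subset D_q(\La)$.
\end{coro}

\begin{proof}
On the groups $\Hom(\Z[1/p],\Ub_q(\La))$ and $\Ext(\Z[1/p],\Ub_q(\La))$, multiplication by $p^{2N}$ is invertible and factors through the corresponding groups for $A_q(\La)$, which are zero. So $\Ub_q(\La)$ is derived complete. As divisible groups are injective, $U_q(\La)\cong D(U_q(\La))\oplus\Ub_q(\La)$. By Theorem \ref{known} (2) and \S\ref{derived}, the sequence of Theorem \ref{known} (1) splits. The last claim holds because $A_q(\La)=0$ for $q>d$.
\end{proof}

\subsection{The quotient $\Lambda_q/D_q$}

\begin{thm}\label{thm-quotient}
Put $X=\Lambda_q(\La)/D_q(\La)$.
\begin{enumerate}
\item $X\cong\limone_nH^{q-1}(\La,\Z/p^n(q))$.
\item The kernel and cokernel of $\Log:X\to B_q(\La)$ are killed by $p^{2N}$.
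\item If $q>d$, then $X=0$. If $q\leq d$, then $X$ is the direct sum of a $p$-group of finite exponent and the completion of a free $\Zp$-module of rank $\cc$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{split} and Lemma \ref{charp}, $X=\Lambda(\Ub_q(\La))$. Applying the functor $\Lambda$ to the two maps of Theorem \ref{thm-formula} gives (2).

By \eqref{ulm}, $X\cong\limone\Ub_q(\La)[p^n]$. By Corollary \ref{split} and Theorem \ref{known} (2), the tower $K_q(\La)[p^n]$ is the sum of this tower and of $D(U_q(\La))[p^n]$. The latter has surjective transition maps, and so does the tower $H^{q-1}_{\mathrm{mot}}(\La,\Z(q))/p^n$. Hence Theorem \ref{known} (3) gives (1).

If $q>d$, then $\Ub_q(\La)$ has finite exponent, so $X=0$. Let $q\leq d$. By (2) and \eqref{trace}, the map $X\to B_q(\Ma)$ has kernel of finite exponent. By Lemma \ref{Bq} (1), the torsion subgroup of $X$ therefore has finite exponent, and so it is a direct summand. By \eqref{ulm}, $X$ is derived complete. Thus a complement $X'$ is the completion of some $\Zp^{(I)}$, and $|I|\leq|\La|=\cc$.

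Lemma \ref{Bq} (2), the statement \eqref{trace} for $\La/\La_0$, and Theorem \ref{thm-formula} give maps $S\to X\to S$ whose composite is a power $p^e$. Since $S$ is torsion-free, the second map factors through $X'$. The image of $X'$ in $S/p^{e+1}S$ then contains $p^eS/p^{e+1}S\cong\Fp^{\mathbb N}/\Fp^{(\mathbb N)}$, which has cardinality $\cc$. Hence $|I|=\cc$.
\end{proof}

The symbol \eqref{example} represents the image under $\Exp$ of the element $(1,1,\dots)$ of $S$, which has infinite order. This proves what was said about it in the introduction.

\subsection{Torsion symbols}

In this subsection $3\leq q\leq d+1$ and $d\geq2$. We take $E=\Qp$ and $Q=p$ in Lemma \ref{coleman} and Section \ref{log}, and we let $c$ be the corresponding constant of Proposition \ref{prop-log}.

The series $\Phi=z+\cdots\in\Zp[[z]]$ is invertible under composition. For a nonzero sequence $\gamma\in\{0,\dots,p-1\}^{\mathbb N}$, define $a_\gamma\in T_1\Zp[[T_1]]$ by
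\[
\Phi(a_\gamma)=\sum_{s\geq0}\gamma_sT_1^{p^s}.
\]
The elements $a_\gamma$ and $1-a_\gamma$ are units of $\OZ_{\La_0}$. Put
\[
w_n(a)=\frac{1-a^{p^{n+1}}}{(1-a^{p^n})^p},\qquad
\tau_n(\gamma)=\{w_n(a_\gamma),a_\gamma,T_1,\dots,T_{q-2}\}\in K_q(\La_0).
\]
The Steinberg relations for $a^{p^n}$ and $a^{p^{n+1}}$ show that $p^{n+1}\tau_n(\gamma)=0$. Whenever $a$ and $1-a$ are units, $w_n(a)$ is a principal unit, and Lemma \ref{coleman} gives
\begin{equation}\label{wn}
p^n\log w_n(a)\,\dlog a=p\,\dd\Phi(a^{p^n}).
\end{equation}

The logarithm of $\La_0$ need not see these symbols, since $A_{d+1}(\La_0)=0$. We detect them on smooth algebras over $\Zp$ instead, by means of the next lemma. Let $C$ denote the Cartier operator on closed forms.

\begin{lemma}\label{cartier}
Let $Y$ be a smooth connected affine variety over $\Fp$, and let $\omega$ be a regular $j$-form on $Y$. Let $\Ma'$ be a Frobenius field over $\Qp$ with residue field $\Fp(Y)$. If $\omega$ is the reduction of a closed form in $\Omega^j_{\Ma'}$, then all the iterates $C^s\omega$ are defined and regular on $Y$, and only finitely many of them are distinct.
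\end{lemma}
\begin{proof}
See \S\ref{appD}.
\end{proof}

\begin{prop}\label{order}
Suppose that $\gamma-\gamma'$ is not eventually periodic modulo $p$. Then $\tau_n(\gamma)-\tau_n(\gamma')$ has order at least $p^{n-c-1}$ in $K_q(\La_0)$.
\end{prop}

\begin{proof}
Suppose that $p^e(\tau_n(\gamma)-\tau_n(\gamma'))=0$ with $e+c+1<n$. The extension $\Zp\subset\OZ_{\La_0}$ has ramification index one, and is separable on residue fields and on fraction fields. By N\'eron's desingularization theorem \cite{Stacks}, $\OZ_{\La_0}$ is a filtered colimit of smooth $\Zp$-algebras.

The vanishing of our element follows from finitely many multiplicative and Steinberg relations. Hence there are a smooth $\Zp$-algebra $B$, a map $B\to\OZ_{\La_0}$, and units $a,a',x_1,\dots,x_{q-2}$ of $B$ mapping to $a_\gamma,a_{\gamma'},T_1,\dots,T_{q-2}$, with the following properties. The elements $1-a^{p^i}$ and $1-a'^{\,p^i}$ are units for $i\leq n+1$, and
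\begin{equation}\label{spread}
p^e\big(\{w_n(a),a\}-\{w_n(a'),a'\}\big)\cdot\{x_1,\dots,x_{q-2}\}=0
\end{equation}
in the Milnor $K$-group of every field over $B[1/p]$.

The map $\operatorname{Spec}k_{\La_0}\to\operatorname{Spec}B/p$ lands in one connected component $Y$. Let $\Ma'$ be the fraction field of the completed local ring of $B$ at the generic point of $Y$. Choosing lifts of a $p$-basis of $\Fp(Y)$ makes $\Ma'$ a Frobenius field over $\Qp$. Put $\theta=\dlog(x_1,\dots,x_{q-2})$. Apply Proposition \ref{prop-log} to \eqref{spread} in $K_q(\Ma')$, multiply by $p^n$, and use \eqref{wn}. We obtain $\eta\in\Omega^{q-2}_{\Ma'}$ with
\[
p^{e+c+1}\,\dd\Big(\big(\Phi(a^{p^n})-\Phi(a'^{\,p^n})\big)\theta\Big)=p^n\,\dd\eta.
\]
So the form $\big(\Phi(a^{p^n})-\Phi(a'^{\,p^n})\big)\theta-p^{n-e-c-1}\eta$ is closed. Its reduction is $\omega=g^{p^n}\theta$, where $g=\Phi(a)-\Phi(a')$ modulo $p$. The function $g$ is regular on $Y$, because $\Phi$ reduces to an element of $\Fp[z,1/(1-z)]$. By Lemma \ref{cartier}, the sequence $C^s\omega$ of regular forms on $Y$ is eventually periodic.

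We pull this back to $k_{\La_0}=\Fp((T_1))\cdots((T_r))$. The operator $C$ commutes with pull-back, as it is the inverse of the functorial map $C^{-1}$. The form $\theta$ becomes $\vartheta=\dlog(T_1,\dots,T_{q-2})$, which is nonzero since $q-2\leq r$. The function $g$ becomes $\sum_s(\gamma_s-\gamma'_s)T_1^{p^s}$. Since $q\geq3$, the form $T_1\vartheta$ is exact. Therefore $C^{n+j}\omega$ pulls back to
\[
\sum_{s\geq0}(\gamma_{s+j}-\gamma'_{s+j})\,T_1^{p^s}\,\vartheta.
\]
It follows that $\gamma-\gamma'$ is eventually periodic modulo $p$, a contradiction.
\end{proof}

\subsection{The divisible subgroup}

\begin{thm}\label{thm-divisible}
Let $d\geq2$ and $q\geq2$. Then $D_q(\La)\cong\Q^{(\cc)}\oplus(\Qp/\Zp)^{(\cc)}$ if $3\leq q\leq d+1$, and $D_q(\La)\cong\Q^{(\cc)}$ otherwise.
\end{thm}

\begin{proof}
The group $K_q(\La)$ has cardinality at most $\cc$. Choose $\cc$ algebraically independent elements of $1+p\Zp$ and divide them into $q$-tuples. The resulting symbols are linearly independent in $K_q(\La)$, as their images in $\Omega^q_{\La/\Q}$ are. A multiple of each lies in $D_q(\Qp)$, by Corollary \ref{split}. So $D_q(\La)$ has rank $\cc$, and it remains to find its torsion.

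Let $l\neq p$. Applying the residue sequence $d$ times, we see that the order of $H^{q-1}(\La,\Z/l^n(q))$ is bounded by a fixed product of orders of groups $H^{j-1}(\mathbb F,\Z/l^n(j))$, $j=1,2$, where $\mathbb F$ is the last residue field. These are bounded independently of $n$. By Theorem \ref{known} (3), $D_q(\La)$ has no $l$-torsion.

For $q=2$, Lemma \ref{hyodo} shows that the divisible $p$-torsion of $K_2(\La)$ dies in $K_2(\Ma)$. It is then killed by $[\Ma:\La]$, so it is zero.

For $q\geq d+2$ it suffices to bound the exponent of $H^{q-1}(\La,\Z/p^n(q))$ independently of $n$. We use Theorem \ref{known} (4). The group is zero if $q>d+2$. If $q=d+2$, it is a quotient of the Galois coinvariants of $H^{d+1}(\La(\zeta_{p^n}),\Z/p^n(d+2))\cong\Z/p^n(2)$, since corestriction is surjective in the top degree. These coinvariants have bounded order.

Finally let $3\leq q\leq d+1$. The symbol $\{w_n(a_\gamma),a_\gamma,T_1\}$ lies in $U_3(\Qp\{\{T_1\}\})$. By Corollary \ref{split} for this two-dimensional field, there is an $e$, independent of $n$ and $\gamma$, such that $p^e\tau_n(\gamma)\in D_q(\La_0)$. Fix $n$ with $p^{n-c-1}>p^e[\La:\La_0]$. Let $\gamma$ run through nonzero representatives of $\Fp^{\mathbb N}$ modulo the countable subgroup of eventually periodic sequences. By Proposition \ref{order}, the images of the elements $p^e\tau_n(\gamma)$ in $D_q(\La)$ are distinct. They are killed by $p^{n+1}$, and there are $\cc$ of them. Hence the torsion of $D_q(\La)$ is $(\Qp/\Zp)^{(\cc)}$.
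\end{proof}

\begin{remark}
The map from $K_q(\La)$ to Quillen's $K$-group has kernel killed by $(q-1)!$ (cf. \cite{Suslin}). So the Quillen $K$-groups of $\La$ also contain $(\Qp/\Zp)^{(\cc)}$ for $3\leq q\leq d+1$. In particular, the finiteness of torsion proved in \cite{GKR} in characteristic $p$ does not extend to mixed characteristic.
\end{remark}

\subsection{The kernel of the reciprocity map}\label{kernel}

\begin{coro}\label{classification}
Let $\La$ be any $d$-dimensional local field with finite last residue field. The group $\ker\Upsilon_\La=\Lambda_d(\La)$ is divisible if and only if $\La$ has positive characteristic or $\La\cong E((t_1))\cdots((t_{d-1}))$ with $E/\Qp$ finite.
\end{coro}

\begin{proof}
In positive characteristic use Lemma \ref{charp}. Otherwise $\La\cong\Fa((t_1))\cdots((t_{d-s}))$, where $\Fa$ is an $s$-dimensional local field of mixed characteristic and $s\geq1$. By Theorem \ref{known} (1), $K_d(\La)$ is the direct sum of a divisible group and of copies of the groups $K_j(\Fa)$, and $j=s$ occurs. If $s\geq2$, then $\Lambda_s(\Fa)$ is not divisible, by Theorem \ref{thm-quotient}. If $s=1$, then $\Lambda_j(\Fa)$ is zero for $j\leq1$, and divisible for $j\geq2$ by the same theorem.
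\end{proof}

The failure of divisibility uses only the evident inclusion $\Lambda_d(\La)\subset\ker\Upsilon_\La$. Indeed, a divisible kernel would be contained in $D_d(\La)$.

\begin{coro}
Let $\La$ have mixed characteristic and let $2\leq q\leq d$. The cokernel of $K_q(\La)[p]\to K_q^{\mathrm{top}}(\La)[p]$ has dimension $\cc$. In particular, if $\zeta_p\in\La$, the $p$-torsion of $K_q^{\mathrm{top}}(\La)$ is larger than $\{\zeta_p\}\cdot K_{q-1}^{\mathrm{top}}(\La)$.
\end{coro}

\begin{proof}
By the snake lemma, the cokernel is $\Lambda_q(\La)/p\Lambda_q(\La)$. Apply Theorem \ref{thm-quotient}.
\end{proof}

We end by showing that $\Upsilon_\La$ can fail to be injective on torsion already for $d=2$.

\begin{prop}\label{wild}
Let $p$ be odd, $\zeta=\zeta_p$, $\pi=\zeta-1$, $E=\Qp(\zeta)$ and $\La=E\{\{T\}\}$. Put $a=1+\pi^pT^{-1}$. Then $x=\{\zeta,a\}$ has order $p$, and it lies in $\Lambda_2(\La)$ but not in $D_2(\La)$.
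\end{prop}

\begin{proof}
For $y\in\OZ_\La$ we have
\begin{equation}\label{AS}
(1+\pi y)^p\equiv1+\pi^p(y^p-y)\pmod{\pi^{p+1}},
\end{equation}
and every element of $1+\pi^{p+1}\OZ_\La$ is a $p$th power. Hence $\La(a^{1/p})/\La$ is unramified of degree $p$, with residue extension given by $y^p-y=T^{-1}$. This equation has no solution in any field $\mathbb F_{p^f}((T))$, so $a\notin E^\times\La^{\times p}$.

If $x$ were zero, then by Theorem \ref{known} (3) the class $(a)\otimes\zeta$ would come from $H^1_{\mathrm{mot}}(\La,\Z(2))$, and so from $H^1(\La,\Zp(2))$. By Lemma \ref{hyodo} we would have $a\in E^\times\La^{\times p}$. Thus $x$ has order $p$, and $x\notin D_2(\La)$ by the same lemma.

The principal unit $\zeta$ is the norm of some $z\in\La(a^{1/p})$. So $x$ is $p$ times the norm of $\{z,a^{1/p}\}$, and $x\in pK_2(\La)$. Let $\varphi$ be the $E$-linear endomorphism with $\varphi(T)=T^p$. By \eqref{AS}, $\varphi(a)/a$ is a $p$th power, so $\varphi(x)=x$.

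Let $\La_\infty$ be the colimit of $\La$ along $\varphi$. It is a henselian discrete valuation field with uniformizer $\pi$ and perfect residue field $k_\infty$, so it has $p$-cohomological dimension at most $2$. Put $\La'=\La_\infty(\zeta_{p^n})$. This extension is totally ramified, and by Witt's theorem
\[
H^2(\La',\Z/p^n(2))\cong\Br(\La')[p^n]\otimes\mu_{p^n}\cong H^1(k_\infty,\Z/p^n)\otimes\mu_{p^n}.
\]
The automorphism $\zeta_{p^n}\mapsto\zeta_{p^n}^{1+p}$ acts on this group as $1+p$. Corestriction is invariant and surjective, so $K_2(\La_\infty)/p^n\cong H^2(\La_\infty,\Z/p^n(2))$ is killed by $p$. Hence $x$ vanishes in this group. This means that $x=\varphi^j(x)\in p^nK_2(\La)$ for some $j$. As $n$ is arbitrary and $x$ is $p$-torsion, $x\in\Lambda_2(\La)$.
\end{proof}

\section{Appendix}

\subsection{Proofs of Lemmas \ref{charp} and \ref{hyodo}}\label{appA}

\begin{proof}[Proof of Lemma \ref{charp}]
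Let $A=K_q(k)$. Iterating Theorem \ref{known} (1), we find a subgroup $V\subset A$ which is $l$-divisible for all $l\neq p$ and such that $A/V$ is finitely generated. Hence $\Lambda(A)=V\cap\bigcap_np^nA$.

Let $x\in\Lambda(A)$. If $l\neq p$, write $x=ly$ with $y\in V$. Then $y\in p^nA$ for all $n$, because $l$ is invertible on $A/p^n$. So $y\in\Lambda(A)$. Next write $x=py$. For each $m$ we have $x=pmz$ for some $z$, and $y=mz$ since $A$ has no $p$-torsion. So again $y\in\Lambda(A)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hyodo}]
The field $E$ is algebraically closed in $\Ma$, so the map $G_\Ma\to G_E$ of absolute Galois groups is surjective. Let $H$ be its kernel, and let $I\subset G_\Ma$ be the inertia group. A class $\xi\in H^1(\Ma,\Zp(2))$ restricts to a $G_\Ma$-equivariant homomorphism $H\to\Zp(2)$.

The group $I$ is the absolute Galois group of the completed maximal unramified extension of $\Ma$. The largest perfect subfield of its residue field is $\overline{\mathbb F}_p$. By Theorem \ref{known} (6), $\xi$ therefore vanishes on $H\cap I$. For $g\in I$ and $h\in H$, the commutator of $g$ and $h$ lies in $H\cap I$. Hence $\chi(g)^2\xi(h)=\xi(h)$, where $\chi$ is the cyclotomic character. Since $\chi(I)$ is infinite, $\xi$ vanishes on $H$. The first assertion now follows from the inflation--restriction sequence.

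By Theorem \ref{known} (3), $H^1(\Ma,\Zp(2))$ surjects onto $\varprojlim K_2(\Ma)[p^n]$. By the first assertion, this map factors through $\varprojlim K_2(E)[p^n]$, which is zero by Theorem \ref{known} (5). So $D_2(\Ma)$ has no $p$-torsion.
\end{proof}

\subsection{Proof of Lemma \ref{Bq}}\label{appB}

A form on $\Ma$ has an expansion $\omega=\sum_{\alpha\in\Z^r}T^\alpha\omega_\alpha$, where the $\omega_\alpha$ are forms in the $\dlog T_i$ with coefficients in $E$. Identifying $\alpha$ with $\sum_i\alpha_i\dlog T_i$, we have $(\dd\omega)_\alpha=\alpha\wedge\omega_\alpha$. By induction on $r$, a series whose coefficients are bounded in absolute value by the corresponding coefficients of an integral form is again an integral form.

(1) For $\alpha\neq0$ choose $i$ with $|\alpha_i|$ maximal. Let $h_\alpha$ be $\alpha_i^{-1}$ times the contraction dual to $\dlog T_i$. Then $h_\alpha(\alpha\wedge\eta)=\eta-\alpha\wedge h_\alpha\eta$, and so $|h_\alpha(\alpha\wedge\eta)|\leq|\eta|$.

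Let $\omega\in\overline{\dd\Omega^{q-2}_\Ma}$. Then $\omega_0=0$, and each $\omega_\alpha$ is $\alpha\wedge(\text{an integral form})$. Hence $h_\alpha\omega_\alpha$ is integral and $\alpha\wedge h_\alpha\omega_\alpha=\omega_\alpha$. Suppose now that $p\omega=\dd\eta$. Then $|p\,h_\alpha\omega_\alpha|\leq|\eta_\alpha|$, so $\sum_\alpha T^\alpha p\,h_\alpha\omega_\alpha$ lies in $\Omega^{q-2}_\Ma$. All its coefficients are divisible by $p$. Dividing by $p$ gives an integral primitive of $\omega$.

(2) We have
\[
p^nT_1^{-p^n}\dlog(T_1,\dots,T_{q-1})=-\dd\big(T_1^{-p^n}\dlog(T_2,\dots,T_{q-1})\big).
\]
So the series in the statement is a limit of exact forms, and it is exact if $\gamma_n\to0$. This defines $S\to B_q$.

Conversely, attach to $\omega\in\overline{\dd\Omega^{q-2}}$ the sequence whose $n$th term is $p^{-n}$ times the coefficient of $T_1^{-p^n}\dlog(T_1,\dots,T_{q-1})$. If $\omega=\dd\eta$, this term is minus the coefficient of $T_1^{-p^n}\dlog(T_2,\dots,T_{q-1})$ in $\eta$. It is then integral, and it tends to zero as $n\to\infty$. By continuity the terms are integral for every $\omega$ in the closure. We obtain a retraction $B_q\to S$. \qed

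\subsection{Proofs of Lemmas \ref{five} and \ref{coleman}}\label{appC}

\begin{proof}[Proof of Lemma \ref{five}]
If $b'=b$, both sides vanish. Otherwise $bx+(1-b)y=0$ gives $b=y/(y-x)$ and $1-b=x/(x-y)$. Put $z=(x-y)/w$, so that $1+z=u/w$. The left-hand side equals
\[
\log u\,\dlog x-\log w\,\dlog y-\log(u/w)\,(\dlog z+\dlog w)+\log u\,\dlog w.
\]
This is $\dd\li(x)-\dd\li(y)-\dd\li(z)+\log w\,\dlog w=\dd G$. For the last claim, note that $x-y-z=yz\in p^{2m}\OZ_\La$, and that $t^n/n^2\in p^{2m-2}\OZ_\La$ for $t\in p^m\OZ_\La$ and $n\geq2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coleman}]
Each $1-z^{p^j}$ is congruent to $(1-z)^{p^j}$ modulo $p$, so it is a unit of $\mathcal R$. In particular $(1-z)^Q/(1-z^Q)\in1+p\mathcal R$, and $\lambda\in\mathcal R$. The coefficients of $(Q/p)^2\Phi$ are integral, and modulo each $p^m$ they are periodic with period some $p^j$. So this series is congruent modulo $p^m$ to a polynomial divided by $1-z^{p^j}$, and it lies in $\mathcal R$.

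Comparing power series gives $\lambda=-Qz\Phi'$. The evaluation map $\mathcal R\to\OZ_\La$, $z\mapsto a$, satisfies $\dd f(a)=f'(a)\,\dd a$ by continuity. The identity follows.
\end{proof}

\subsection{Proof of Lemma \ref{cartier}}\label{appD}

The decomposition of \S\ref{frob} according to the monomials $t^\alpha$, $0\leq\alpha_i<p$, splits the de Rham complex of $\Fp(Y)$. The summands with $\alpha\neq0$ are acyclic, and $C(f^p\dlog t_I)=f\dlog t_I$. Hence $\psi$ reduces to $C$ on closed forms. If $\xi$ is a closed lift of $\omega$, then every $\psi^s\xi$ is closed, by \eqref{ops}. So every $C^s\omega$ is defined. These forms are regular on $Y$ because $Y$ is smooth.

Choose a normal projective compactification of $Y$, and let $Y^\circ$ be its smooth locus. There is an effective divisor $Z$ with $\omega\in H^0(Y^\circ,\Omega^j(Z))$. This space is finite, since the complement of $Y^\circ$ has codimension at least two. From $C(f^p\eta)=fC(\eta)$ we see that $C$ maps closed sections of $\Omega^j(Z)\subset\Omega^j(pZ)$ to sections of $\Omega^j(Z)$. So all the $C^s\omega$ lie in one finite set. \qed

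\end{document}
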